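\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Counting local maxima of the covering radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to isometry, the covering radius has $\exp(n^{2+o(1)})$ local maxima
on the space of lattices of covolume one in $\R^n$.
\end{abstract}

\maketitle

The \emph{covering radius} $\mu(\Lambda)$ of a lattice
$\Lambda\subset\R^n$ is the largest distance from a point of $\R^n$ to
$\Lambda$, and the points at this distance are the \emph{deep holes}. We
call $\Lambda$ a \emph{covering maximum} if it is a local maximum of
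$\rho(\Lambda)=\mu(\Lambda)/\covol(\Lambda)^{1/n}$, and we write $M_n$ for
the number of covering maxima in $\R^n$ up to similarity. In \cite{DSV},
Dutour Sikiri\'c, Sch\"urmann and Vallentin showed that $M_n$ is finite,
and exhibited one covering maximum $L_n$ for each $n\ge 6$. Shapira and
Weiss \cite{SW} showed that Minkowski's conjecture on products of linear
forms follows if every covering maximum satisfies $\rho\le\sqrt n/2$.
Dutour Sikiri\'c \cite{DS} then completed the list of covering maxima for
$n\le 7$. The growth of $M_n$ has remained open, and as far as we know the
best lower bound valid for all large $n$ was $M_n\ge 1$. (For the analogous
problem of counting perfect lattices, see \cite{Bacher,vW}.) We determine
$\log M_n$ up to a logarithmic factor.

\begin{thm*}
For all sufficiently large $n$,
$$2^{n^2/500}\le M_n\le n^{5n^2}.$$
Moreover, for every $\varepsilon>0$ there is $c>0$ such that, for all
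sufficiently large $n$, at least $2^{cn^2}$ pairwise non-similar covering
maxima in $\R^n$ satisfy $\rho>(\frac12-\varepsilon)\sqrt n$.
\end{thm*}

\begin{proof}
We begin with the lower bounds. We join three or four of the lattices
$L_k$, which go back to \cite{Dutour}, into a sum that is orthogonal apart
from small overlaps. We then impose a linear number of almost arbitrary
parity checks, as in Construction~A \cite[Chapter 5]{CS}. These leave the
covering radius unchanged, and every lattice so obtained is a covering
maximum.

Let $n\ge 2000$ and let $0\le r\le n/200$ be an integer. Choose
$g\in\{3,4\}$ so that $N=n-g$ is even. Put $m_0=2$, and for $1\le j\le g$
put
$$
m_j=2\left\lceil \frac{jN}{2g}\right\rceil,\quad
A_j=\{m_{j-1}-1,\dots,m_j\},\quad a_j=|A_j|,\quad h_j=\frac{a_j}4-1 .
$$
The intervals $A_j$ cover $\{1,\dots,N\}$. Consecutive ones share two
indices, and all other pairs are disjoint. The $a_j$ are even, and
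\begin{equation}\label{eq:sizes}
N/g\le a_j<N/g+4 .
\end{equation}
An index is \emph{private} if it lies in only one interval. We write $e_j$
for standard basis vectors, and $x(A)=\sum_{i\in A}x_i$. Let $v_j\in\R^N$
equal $(\frac12,\dots,\frac12,-\frac12)$ on $A_j$ and zero elsewhere. Then
\begin{equation}\label{eq:glue}
v_j(A_j)\in\Z,\qquad v_{j+1}(A_j)=1,\qquad
v_k(A_j)=0\quad (k\ne j,j+1).
\end{equation}

Let $H$ be a $(g+r)\times N$ matrix over $\F_2$ whose first $g$ rows are the
indicator vectors of $A_1,\dots,A_g$. Call $H$ \emph{admissible} if each
$A_j$ contains $25$ disjoint sets $S_{j,1},\dots,S_{j,25}$ of private
indices such that, for each $l$, the columns indexed by $S_{j,l}$ span
$\langle e_j,e_{g+1},\dots,e_{g+r}\rangle$. For admissible $H$ we set
$\Gamma=\{x\in\Z^N: Hx\equiv0 \pmod 2\}$ and
$$
\Lambda=\Lambda_H=\Bigl\{\Bigl(x+\sum_j y_jv_j,\;y\Bigr):
x\in\Gamma,\ y\in\Z^g\Bigr\}\subset\R^N\times\R^g,
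$$
where $\R^N\times\R^g$ has the Euclidean norm
$\|(\xi,y)\|^2=\sum_i\xi_i^2+\sum_jh_jy_j^2$. Admissibility shows that $H$
has rank $g+r$, and gives the following correction rule.
\begin{itemize}
\item[(C)] Let $J\subsetneq\{1,\dots,g\}$ and $1\le l\le25$. If $x\in\Z^N$
and $x(A_j)$ is even for all $j\in J$, then $x$ can be moved into $\Gamma$
by changing the parities of some coordinates indexed by
$\bigcup_{j\notin J}S_{j,l}$.
\end{itemize}

\medskip
Our first task is to bound the distance from an arbitrary point $(z,\eta)$
to $\Lambda$. After a translation by $\Lambda$ we have
$p_j:=|\eta_j|\le\frac12$ for all $j$. Put
$t_i=\dist(z_i,\Z+\frac12)$ and $\tau=\sum_it_i$. Fix $l$ so that the $t_i$
with $i\in\bigcup_jS_{j,l}$ have sum at most $\tau/25$.

Choose $y\in\{0,\pm1\}^g$ at random with independent coordinates, where
$y_j=\operatorname{sign}\eta_j$ with probability $p_j$ and $y_j=0$
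otherwise. The mean of $(y_j-\eta_j)^2$ is $p_j(1-p_j)$. Say that the index
$i$ is \emph{shifted} if $\sum_{j:\,i\in A_j}y_j$ is odd. The probability
$\pi_i$ of this is $p_j$ for a private index of $A_j$, and is
$p_j+p_{j+1}-2p_jp_{j+1}$ for $i\in A_j\cap A_{j+1}$. Hence
\begin{equation}\label{eq:pi}
\pi_i\le\tfrac12,\qquad
\sum_i\pi_i\ge\sum_j(a_jp_j-4p_j^2),\qquad
\sum_i\pi_i^2\le\sum_j(a_j+4)p_j^2 .
\end{equation}

Given $y$, take $x\in\Z^N$ for which $\xi=x+\sum_jy_jv_j-z$ is shortest.
Then $|\xi_i|=t_i$ if $i$ is shifted, and $|\xi_i|=\frac12-t_i$ if not. The
parity of $x_i$ can be changed at the cost of increasing $\xi_i^2$ by
$1-2|\xi_i|$. This cost is at most $1$, and equals $2t_i$ if $i$ is not
shifted. We move $x$ into $\Gamma$ as follows. If $y=0$, we apply (C) with
$J=\emptyset$, at a cost of at most $2\tau/25$. If $y=\pm e_j$, we make
$x(A_j)$ even by changing at most one coordinate in $A_j$, and then apply
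(C) with $J=\{j\}$. This costs at most $1+2\tau/25$. In all other cases we
change at most $g+r$ coordinates, which suffices because $H$ has rank $g+r$.
These last cases have total probability at most
$\sum_{j<k}p_jp_k\le\frac32\sum_jp_j^2$. Averaging over $y$ gives
\begin{align*}
\dist((z,\eta),\Lambda)^2\le{}&
\sum_i\Bigl[(1-\pi_i)(\tfrac12-t_i)^2+\pi_it_i^2\Bigr]
+\sum_jh_jp_j(1-p_j)\\
&+\frac{2\tau}{25}+\sum_jp_j+\frac32(r+4)\sum_jp_j^2 .
\end{align*}
The bracket equals $(1-\pi_i)/4-t_i(1-\pi_i-t_i)$. For
$t,\pi\in[0,\frac12]$ we have
$$
t(1-\pi-t)\ge\frac t{10}+t\Bigl(\frac25-\pi\Bigr)\ge\frac t{10}-\frac{\pi^2}5 .
$$
The second inequality is linear in $t$, is clear at $t=0$, and at
$t=\frac12$ amounts to $(1-2\pi)(2-\pi)\ge0$. When we insert this and
\eqref{eq:pi}, the terms linear in $p_j$ cancel because $h_j=a_j/4-1$, and
we are left with
\begin{equation}\label{eq:cover}
\dist((z,\eta),\Lambda)^2\le\frac N4-\frac\tau{50}
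-\sum_j\Bigl(\frac{a_j}{20}-\frac{3r}2-9\Bigr)p_j^2 .
\end{equation}
The coefficients in the last sum are at least $n/200-9.05>0$. Thus
$\mu(\Lambda)^2\le N/4$, and equality can only be attained at points
congruent modulo $\Lambda$ to some $(z,0)$ with $z\in(\Z+\frac12)^N$.

\medskip
We next decide which of these points are deep holes. For such $z$ the numbers
$v_j(A_j)-z(A_j)$ are integers, and we call $z$ \emph{good} if all of them
are odd. Good $z$ exist, since we may adjust one private coordinate in each
interval. Suppose that the $j$th number is even. Let $\xi$ be $0$ on $A_j$
and $\frac12$ elsewhere. Applying (C) to $x=\xi+z-v_j$, we can change some
signs of $\xi$ so that $(\xi,e_j)\in\Lambda-(z,0)$. This vector has squared
norm $N/4-1$. So only good $z$ can give equality.

Let $z$ be good, let $(\xi,y)\in\Lambda-(z,0)$, and put
$J=\{j:y_j\text{ is odd}\}$ and $y_{g+1}=0$. Then $\xi_i\in\Z$ if $i$ is
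shifted, and $\xi_i\in\Z+\frac12$ otherwise. By \eqref{eq:glue}, for
$j\in J$ the $j$th parity check reads
\begin{equation}\label{eq:parity}
\xi(A_j)\equiv1+y_{j+1}\pmod 2 .
\end{equation}
Split $J$ into maximal runs $R$ of consecutive integers. Let $I_R$ be the
set of indices lying in exactly one $A_j$ with $j\in R$. The sets $I_R$
partition the shifted indices, and $|I_R|=\sum_{j\in R}a_j-4(|R|-1)$. Adding
\eqref{eq:parity} over $j\in R$ shows that $\sum_{j\in R}\xi(A_j)$ is odd.
An overlap inside the run carries two half-integers, each counted twice, so
it contributes an even number. Hence $\xi(I_R)$ is odd, and
$\sum_{i\in I_R}\xi_i^2\ge1$. It follows that
\begin{equation}\label{eq:empty}
\|(\xi,y)\|^2\ge\frac N4+\sum_R\Bigl(1-\frac{|I_R|}4+\sum_{j\in R}h_j\Bigr)
=\frac N4 .
\end{equation}
Therefore $\mu(\Lambda)^2=N/4$, and modulo $\Lambda$ the deep holes are
exactly the points $(z,0)$ with $z$ good. They form finitely many classes,
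since $2\Z^N\subset\Gamma$.

\medskip
Fix a good $z$, and let $X$ be the set of vectors of squared norm $N/4$ in
$\Lambda-(z,0)$. We use three kinds of elements of $X$. All of them exist by
\eqref{eq:parity} and (C), and give equality in \eqref{eq:empty}.
\begin{itemize}
\item The set $X_0$ of those with $y=0$ and $\xi\in\{\pm\frac12\}^N$.
\item For $i\in A_j$ and signs $\alpha,\beta$, the set
$X_{ji}^{\alpha\beta}$ of those with $y=\alpha e_j$, $\xi_i=\beta$, zeros on
the rest of $A_j$, and entries $\pm\frac12$ outside $A_j$.
\item For $j<k$ and either sign, a vector with $y=e_j\pm e_k$. Its entries
outside $A_j\cup A_k$ are $\pm\frac12$. If $k>j+1$, it has a single $1$ in
each of $A_j$ and $A_k$. If $k=j+1$, it has $\frac12,-\frac12$ on the
overlap and a single $1$ in $A_k\setminus A_j$. Its other entries vanish.
Rule (C) applies here because $g\ge3$.
\end{itemize}
In $X_0$, and in each $X_{ji}^{\alpha\beta}$, the signs of the entries
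$\pm\frac12$ run over a coset of a binary linear code. Any four of them can
be prescribed, by using (C) with an $l$ for which $\bigcup_jS_{j,l}$ avoids
these four indices. So under the uniform measure on any one of these sets,
any four of the signs are independent and unbiased.

We now construct a probability measure $\nu$ on $X$ whose mean is zero and
whose covariance matrix, in the orthonormal coordinates
$\xi_i,\sqrt{h_j}\,y_j$, is $\frac N{4n}I$. Put $P_j=N/(4nh_j)$. By
\eqref{eq:sizes} we have $g/n<P_j\le2g/n$. Let $\ell_{ji}$ be the length of
$[i-1,i]\cap[(j-1)N/g,\,jN/g]$. It vanishes for $i\notin A_j$, and
$\sum_j\ell_{ji}=1$, $\sum_i\ell_{ji}=N/g$. For $i\in A_j$ set
$$
\omega_{ji}=\frac{P_j}4-\frac{g\,\ell_{ji}}{4n}>0,
\qquad\text{so that}\qquad
\sum_{i\in A_j}\omega_{ji}=\frac{a_jP_j}4-\frac N{4n}=P_j .
$$
Let $\nu$ spread the mass $\omega_{ji}/4$ uniformly over each
$X_{ji}^{\alpha\beta}$, and the remaining mass $1-\sum_jP_j>0$ uniformly
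over $X_0$. The first moments and the mixed second moments vanish, by the
independence just noted and by summing over $\alpha$ and $\beta$. The
remaining moments are $\int h_jy_j^2\,d\nu=h_jP_j=N/(4n)$ and
$$
\int\xi_i^2\,d\nu=\frac14+\sum_{j:\,i\in A_j}
\Bigl(\omega_{ji}-\frac{P_j}4\Bigr)=\frac14-\frac g{4n}=\frac N{4n},
$$
as required.

We claim that the following holds.
\begin{itemize}
\item[($*$)] If a polynomial $f$ of degree at most two is nonnegative on $X$
and $\int f\,d\nu=0$, then $f(u)$ is a scalar multiple of $\|u\|^2-N/4$.
\end{itemize}
Such an $f$ vanishes on $X_0$ and on all the $X_{ji}^{\alpha\beta}$. Write
$f(\xi,0)=\sum_ib_i(\xi_i^2-\frac14)+f_0(\xi)$ with $f_0$ multilinear. Each
monomial of $f_0^2$ involves at most four coordinates. So the mean of
$f_0^2$ over $\{\pm\frac12\}^N$ equals its mean over $X_0$, which is zero.
Hence $f_0=0$, and
$$
f=\sum_ib_i(\xi_i^2-\tfrac14)+\sum_jy_j\Bigl(c_j+\sum_ic_{ji}\xi_i\Bigr)
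+\sum_{j\le k}d_{jk}y_jy_k .
$$
On $X_{ji}^{\alpha\beta}$ the entries outside $A_j$ are pairwise independent
and $f$ is constant. This forces $c_{ji'}=0$ for all $i'\notin A_j$. What
remains is
$$
b_i-\tfrac14b(A_j)+d_{jj}+\alpha(c_j+\beta c_{ji})=0
\qquad(i\in A_j,\ \alpha,\beta=\pm1).
$$
So $c_j=c_{ji}=0$, and $b_i$ is constant on each $A_j$. Since the intervals
overlap, all the $b_i$ equal $b_1$, and then $d_{jj}=b_1h_j$. Thus
$f(u)=b_1(\|u\|^2-N/4)+\sum_{j<k}d_{jk}y_jy_k$. The vectors of the third
kind give $\pm d_{jk}\ge0$, which proves ($*$).

\medskip
Property ($*$) is a form of the criterion of perfection and eutaxy from
\cite{DSV}. We include the short deduction that $\Lambda$ is a covering
maximum. Work in orthonormal coordinates, write $\mu=\mu(\Lambda)$, and fix a
norm $|\cdot|$ on the polynomials of degree at most two. By ($*$) and
compactness there is $\kappa>0$ such that $\int f\,d\nu\ge\kappa|f|$
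whenever $f\ge0$ on $X$ and the quadratic part of $f$ has trace zero. One
$\kappa$ serves for all the finitely many classes of deep holes.

A lattice near $\Lambda$ is similar to $T\Lambda$, where $T$ is symmetric,
close to $I$, and $\tr T^2=n$. By compactness of $\R^n/\Lambda$, a deep hole
of $T\Lambda$ has the form $T(o+w)$, where $o$ is a deep hole of $\Lambda$
and $w\to0$ as $T\to I$. Take the $X$ and $\nu$ belonging to $o$, and put
$$
f(u)=\|T(u-w)\|^2-\mu(T\Lambda)^2-\bigl(\|u\|^2-\mu^2\bigr).
$$
Then $f\ge0$ on $X$, its quadratic part has trace zero, and $|f|\to0$ as
$T\to I$. Hence
$$
\kappa|f|\le\int f\,d\nu=\|Tw\|^2+\mu^2-\mu(T\Lambda)^2 .
$$
The quadratic and linear parts of $f$ are given by $T^2-I$ and $-2T^2w$. So
$\|Tw\|^2=O(|f|^2)$, and $\tr(T^2-I)=0$ gives $\det T=1+O(|f|^2)$. Therefore
$$
\mu(T\Lambda)^2(\det T)^{-2/n}\le\mu^2-\kappa|f|+O(|f|^2)\le\mu^2
$$
for $T$ close to $I$. We have shown that $\Lambda_H$ is a covering maximum
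for every admissible $H$.

\medskip
To count these lattices, fix sets $S_{j,l}$ of size $r+1$, and give each of
them the columns $e_j,\,e_j+e_{g+1},\dots,e_j+e_{g+r}$. There is room for
them because $25(r+1)\le a_j-4$. At least $N-25g(r+1)\ge n/2-104$ columns
remain, and their last $r$ entries may be chosen freely. Different choices
give different lattices $\Gamma$. Indeed, two such matrices with the same
kernel differ by an invertible row operation, and this operation fixes a
spanning set of columns.

All the $\Lambda_H$ have the same covering radius, so similar ones are
isometric. Since $h_j>4$, the vectors of length $2$ in $\Lambda_H$ lie in
$\Z^N\times\{0\}$, and there are at most $n^4$ of them. An isometry $U$ from
$\Lambda_{H'}$ onto $\Lambda_H$ takes each $(2e_i,0)$ to such a vector. These
$N$ images determine $U$ on $\R^N\times\{0\}$, and hence determine
$\Gamma'=\{x\in\R^N:U(x,0)\in\Lambda_H\}$. So we obtain at least
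$$2^{r(n/2-104)}\,n^{-4n}$$
similarity classes. For $r=\lfloor n/200\rfloor$ and large $n$ this exceeds
$2^{n^2/500}$. Also $\covol(\Lambda_H)=2^{g+r}\prod_j\sqrt{h_j}$, so
$$\rho(\Lambda_H)=2^{-r/n}\bigl(\tfrac12-o(1)\bigr)\sqrt n .$$
The choice $r=\lfloor n\min(\varepsilon,1/200)\rfloor$ now gives the last
statement of the theorem.

\medskip
We turn to the upper bound. It rests on a volume argument of the kind used
by van Woerden \cite{vW} for perfect forms and by B\'ar\'any for facets of
$0/1$-polytopes (see \cite{Ziegler}). Let $\Lambda$ be any covering maximum,
let $\mu=\mu(\Lambda)$, let $o$ be a deep hole, and let $X$ be the set of
vectors of length $\mu$ in $\Lambda-o$. By \cite[Theorem 2.4]{DSV}:
\begin{itemize}
\item[(a)] every polynomial of degree at most two vanishing on $X$ is a
scalar multiple of $\|u\|^2-\mu^2$;
\item[(b)] $X$ carries a probability measure with mean zero and covariance
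$\frac{\mu^2}nI$.
\end{itemize}
Let $s$ be a shortest nonzero vector of $\Lambda$, of length $\lambda$. For
$u\in X$ we have $\|u\pm s\|\ge\|u\|$, that is,
$|\langle u,s\rangle|\le\lambda^2/2$. Squaring and averaging by (b) gives
$2\mu\le\lambda\sqrt n$. By Banaszczyk's transference theorem \cite{Ban},
the dual lattice contains $n$ independent vectors of length at most
$n/\lambda$. It therefore has a basis of vectors of length at most
$n^2/\lambda$ \cite[Chapter V, Lemma 8]{Cassels}.

Use this basis as coordinates, with the origin at a point of $o+X$. Then
$\Lambda$ becomes $\Z^n$, and $o+X$ lies in $B=\Z^n\cap[-n^3,n^3]^n$. Put
$q=n(n+3)/2$, and let $\Pi\subset[-n^6,n^6]^q$ be the convex hull of the
points $\bigl((x_i)_i,(x_ix_j)_{i\le j}\bigr)$ with $x\in B$. This is a
$q$-dimensional polytope with integer vertices. The polynomial
$\|x-o\|^2-\mu^2$ defines an affine function on $\R^q$ that is nonnegative
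on $\Pi$, and by (a) it vanishes on a facet. The facet determines the
polynomial up to a scalar, and hence determines $\Lambda$ up to similarity.
A triangulation of $\Pi$ using only its vertices has at most $q!\,(2n^6)^q$
simplices, since each has volume at least $1/q!$. Every facet of $\Pi$
contains a facet of one of these simplices. Thus
$M_n\le(q+1)!\,(2n^6)^q\le n^{5n^2}$ for large $n$.
\end{proof}

\begin{remark*}
We do not know whether $\log M_n$ has order $n^2$, order $n^2\log n$, or
something in between. Dutour Sikiri\'c \cite{DS} conjectured that $L_n$ has
the largest value of $\rho$ among the covering maxima in $\R^n$, and the
theorem does not decide this. The lattices $\Lambda_H$ with $r=o(n)$ come
within a factor $1-o(1)$ of $\rho(L_n)=(\frac12-o(1))\sqrt n$, but they do
not exceed it.
\end{remark*}

\end{document}
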